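# Rational convexity of arbitrary totally real sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boudreaux and Shafikov proved that a smooth *regular* totally real set is rationally convex if and only if it has a regular cover by manifolds that are isotropic for a Kähler form. We prove that every totally real set is regular, and we extend the theorem to all totally real sets of class $C^1$. In the smooth case we then give a criterion that involves no cover. In $\mathbb C^2$ and $\mathbb C^3$ it asks only that a Kähler form vanish on the tangent spaces of the set. This dimension bound is sharp: for $n\ge4$, a compact set in $\mathbb C^n$ can lie locally in Lagrangian submanifolds without being rationally convex. We also construct a smooth immersed Lagrangian torus and a Lipschitz Lagrangian graph that are not rationally convex.

## 1. Introduction

Throughout, $n\ge2$, $d^c=i(\bar\partial-\partial)$, $J$ is multiplication by $i$, and "psh" means plurisubharmonic. A compact set $S\subset\mathbb C^n$ is *rationally convex* if every $p\notin S$ is a zero of a polynomial with no zeros on $S$.

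Let $k\in\{1,\infty\}$. A compact set $S$ is a *totally real set of class $C^k$* if it is the zero set of a strictly psh function $\rho\ge0$ of class $C^{k+1}$ defined near $S$. By Harvey–Wells [HW1, HW2], a totally real $C^k$ submanifold is locally the zero set of such a function, and the totally real sets are exactly the compact sets that lie locally in such submanifolds. A *Kähler form* is $\omega=dd^c\varphi$ with $\varphi\in C^{k+1}(\mathbb C^n)$ strictly psh. "Smooth" means $k=\infty$.

A *cover* of $S$ consists of finitely many open sets $U_j$ covering $S$, together with closed totally real $C^k$ submanifolds $M_j\subset U_j$ containing $S\cap U_j$. It is *regular* if every nonempty intersection of the $M_j$ is a submanifold. It is *isotropic* if $\omega$ pulls back to zero on each $M_j$. A form *vanishes on $S$* if all its coefficients vanish there.

### Known results

Duval and Sibony [DS] proved that a smooth compact totally real submanifold is rationally convex if and only if it is isotropic for some Kähler form. Boudreaux and Shafikov [BS] proved that a smooth totally real set *which admits a regular cover* is rationally convex if and only if it has an isotropic regular cover. They asked whether regularity is needed, and whether non-regular sets exist.

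For general totally real sets, the known criterion is that $dd^c\rho$ extend to a Kähler form [Ne; BS, Prop. 2.1]. This prescribes the form on a whole neighbourhood of $S$. See [BGS, Sh] for other ambient manifolds.

Immersed Lagrangians are rationally convex if their self-intersections are transverse double points [Ga] or quadratic tangencies [DG]. For converses, see [Mi, GS].

### New results

**Theorem A.** *Every totally real set $S\subset\mathbb C^n$ of class $C^k$, $k\in\{1,\infty\}$, has a regular cover. Moreover, the following are equivalent.*

- (i) *$S$ is rationally convex.*
- (ii) *$S$ has a regular cover that is isotropic for some Kähler form.*
- (iii) *Some Kähler form has a $C^k$ primitive near $S$ that vanishes on $S$.*

In particular, the Duval–Sibony theorem holds for $C^1$ submanifolds.

The next theorem replaces the cover by a pointwise condition. For $p\in S$ put
$$T_pS=\bigcap\{\ker df_p:\ f\in C^\infty(\mathbb C^n,\mathbb R),\ f|_S=0\}.$$

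**Theorem B.** *A smooth totally real set $S\subset\mathbb C^n$ is rationally convex if and only if some smooth Kähler form $\omega$ satisfies:*

- (a) *$\omega|_{T_pS}=0$ for all $p\in S$;*
- (b) *$T(\omega)=0$ for every compactly supported $2$-current $T$ of finite mass that has no mass on $S$ and annihilates all smooth closed $2$-forms vanishing near $S$.*

*If $\dim T_pS\le3$ for all $p$, then (a) implies (b). Hence for $n\le3$, $S$ is rationally convex if and only if some smooth Kähler form vanishes on every $T_pS$.*

Any smooth isotropic cover gives (a). So for smooth sets in $\mathbb C^2$ and $\mathbb C^3$, the word "regular" can be deleted from (ii). Part (1) of the next theorem shows that it cannot be deleted in any higher dimension.

**Theorem C.** *For the standard Kähler form, there exist the following compact sets, none of which is rationally convex:*

1. *for each $n\ge4$, a smooth totally real set in $\mathbb C^n$ with a cover by three Lagrangian submanifolds;*
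2. *for each $n\ge2$, the image of a smooth Lagrangian immersion of the $n$-torus in $\mathbb C^n$;*
3. *the graph $\{x+i\nabla u(x)\}\subset\mathbb C^{12}$ over a closed ball, for some $u\in C^{1,1}(\mathbb R^{12})$.*

Part (2) shows that the theorems of [Ga, DG] do not extend to arbitrary immersions. Part (3) shows that $C^1$ cannot be lowered to Lipschitz in Theorem A.

The proofs do not use the theorems of [DS] or [BS].

## 2. Every totally real set is regular

We globalize the local construction of Harvey–Wells by using spectral projections.

**Lemma 1.** *Every totally real set $S$ has a cover $(U_m,\Sigma_m)$, some members possibly empty, with $\dim\Sigma_m=m$ and*
$$\Sigma_m\cap U_l\subset\Sigma_l\qquad(m<l).\tag{1}$$
*This cover is regular. If $S$ is smooth and $\dim T_pS\le3$ for all $p$, we may take $U_m=\emptyset$ for $m>3$.*

*Proof.* Let $H$ be the real Hessian of $\rho$. Choose $\eta>0$, a neighbourhood $W$ of $S$, and a smooth field $A$ of symmetric matrices such that on $W$
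$$\langle Hv,v\rangle+\langle HJv,Jv\rangle>10\eta|v|^2\quad(v\ne0),\qquad \|A-H\|\le\eta .$$
Let $\lambda_1\le\dots\le\lambda_{2n}$ be the eigenvalues of $A$, and put $\lambda_0=-\infty$, $\lambda_{2n+1}=\infty$. The open sets
$$U_m=\{z\in W:\ \lambda_m<\lambda_{m+1},\ \ \lambda_m<3\eta,\ \ \lambda_{m+1}>\eta\}$$
cover $W$: at a given point, take $m$ to be the number of eigenvalues that are at most $2\eta$.

On $U_m$, the spectral projection $E_m$ of $A$ for the eigenvalues $\lambda_{m+1},\dots,\lambda_{2n}$ is smooth. So $E_m\nabla\rho$ is a $C^k$ section of the bundle $\operatorname{im}E_m$. It vanishes on $S\cap U_m$, and its derivative there is $E_mH$. This derivative is onto, because $H$ is positive definite on $\operatorname{im}E_m$.

Suppose $E_mHv=0$, and write $v=v_-+v_+$ with $v_+=E_mv$. Then
$$\langle Av_+,v_+\rangle=\langle(A-H)v,v_+\rangle\le\eta|v|^2,\qquad \langle Av_-,v_-\rangle\le3\eta|v|^2 .$$
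Hence $\langle Hv,v\rangle\le5\eta|v|^2$, so $\ker E_mH$ contains no complex line.

After shrinking $U_m$ to a smaller neighbourhood of $S\cap U_m$, the set $\Sigma_m=\{E_m\nabla\rho=0\}$ is therefore a totally real $m$-manifold containing $S\cap U_m$. For $m<l$ we have $E_l=E_lE_m$ on $U_m\cap U_l$, which gives (1). By (1), any intersection of the $\Sigma_m$ is open in the member of least dimension. So the cover is regular.

For the last assertion, add to $\rho$ finitely many squares of smooth functions vanishing on $S$, so that $\dim\ker H\le3$ on $S$. Then take $A=H$ and $3\eta<\min_S\lambda_4$. ∎

## 3. A sufficient condition

The next proof perturbs periods as in [DS]. It then sums peak sections along $S$, an idea used for smooth isotropic submanifolds in [AGM]; compare also [DG, §1]. We write $[a,z]$ for the segment from $a$ to $z$.

**Proposition 2.** *Let $S$ be a totally real set of class $C^1$, and let $\varphi\in C^2(\mathbb C^n)$ be strictly psh. Suppose there are a smooth closed real $1$-form $\alpha$ near $S$ and a function $g:S\to\mathbb R$ such that, uniformly for $a,z\in S$,*
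$$\int_{[a,z]}(d^c\varphi-\alpha)=g(z)-g(a)+o(|z-a|^2).\tag{2}$$
*Then $S$ is rationally convex.*

*Proof.* **Periods.** Small sublevel sets of $\rho$ are pseudoconvex. So $\alpha$ is defined on a bounded pseudoconvex neighbourhood $V$ of $S$ with smooth boundary, and $H_1(V,\mathbb Z)$ is finitely generated.

If $\beta$ is a smooth closed real $1$-form on $V$, then $\beta^{0,1}=\bar\partial(\kappa+i\psi)$ with $\kappa,\psi$ real, so $\beta=d\kappa+d^c\psi$. Thus $H^1(V,\mathbb R)$ has a basis of closed forms $d^c\psi_l$.

Take $\chi\in C_c^\infty(V)$ equal to $1$ near $S$. Add $\chi\sum t_l\psi_l$ to $\varphi$, and add $\sum t_ld^c\psi_l$ to $\alpha$. This preserves (2). For suitable small $t_l$, the function $\varphi$ stays strictly psh and the periods of $\alpha$ lie in $2\pi\mathbb Q$. Multiplying $\varphi,\alpha,g$ by a positive integer, we may assume $\alpha=d\vartheta$ with $\vartheta:V\to\mathbb R/2\pi\mathbb Z$. Put $h=e^{\varphi+i(g+\vartheta)}$ on $S$.

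**Peak functions.** Write $w=z-a$, and put
$$P_a(z)=2\sum\varphi_{z_j}(a)w_j+\sum\varphi_{z_jz_l}(a)w_jw_l,\qquad L_a(w)=\sum\varphi_{z_j\bar z_l}(a)w_j\bar w_l .$$
Since $d+id^c=2\partial$, Taylor's formula gives
$$\varphi(z)-\varphi(a)+i\int_{[a,z]}d^c\varphi=P_a(z)+L_a(w)+o(|w|^2).$$
Together with (2), this yields
$$h(a)e^{P_a(z)}/h(z)=\exp\big(-L_a(w)+o(|w|^2)\big)\qquad(a,z\in S).\tag{3}$$

Fix $p\notin S$. Choose $c>0$ and $0<r<\operatorname{dist}(p,S)$ such that
$$\varphi(a)+\operatorname{Re}P_a(z)-\varphi(z)\le-c|w|^2\qquad(a\in S\cup\{p\},\ |w|\le r).\tag{4}$$
Let $0\le\theta\le1$ be a cutoff supported in $\{|w|<r\}$ and equal to $1$ on $\{|w|\le r/2\}$. For $N\in\mathbb N$, let $A_N$ be a maximal $N^{-1/2}$-separated subset of $S$. Put
$$G_N(z)=\sum_{a\in A_N}\theta(z-a)\,h(a)^Ne^{NP_a(z)},\qquad G_N'(z)=\theta(z-p)\,e^{N(\varphi(p)+P_p(z))}.$$

Let $z\in S$, and consider the terms of $G_N(z)/h(z)^N$ for large $N$.

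- One term has $|w|\le N^{-1/2}$. By (3), its real part is at least $2c_0$, where $c_0>0$ does not depend on $z$ or $N$.
- By (4), each term has modulus at most $e^{-cN|w|^2}$. At most $(2R+1)^{2n}$ terms have $|w|\le RN^{-1/2}$. So we can fix $R>1$, independent of $z$ and $N$, such that the terms with $|w|>RN^{-1/2}$ have total modulus at most $c_0$.
- By (3), the remaining terms have argument $o(1)$, and hence positive real part.

Therefore $|G_N|e^{-N\varphi}\ge c_0$ on $S$. Also $G_N(p)=0$, $G'_N=0$ on $S$, and $G'_N(p)=e^{N\varphi(p)}$.

**Correction.** By (4),
$$(|\bar\partial G_N|+|\bar\partial G'_N|)\,e^{-N\varphi}\le CN^ne^{-cNr^2/4}.$$
Let $B\supset S$ be an open ball centred at $p$. Hörmander's theorem [Hö, Thm 4.4.2] gives $u_N$ on $B$ with $\bar\partial u_N=\bar\partial G_N$ and
$$\int_B|u_N|^2e^{-2N\varphi}\le C_B\int_B|\bar\partial G_N|^2e^{-2N\varphi}.$$
Now apply the standard estimate
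$$|u(z)|\le C\Big(\varepsilon^{-n}\|u\|_{L^2(B(z,\varepsilon))}+\varepsilon\sup_{B(z,\varepsilon)}|\bar\partial u|\Big)$$
with $\varepsilon=1/N$. On these balls $N\varphi$ has bounded oscillation, so $|u_N|e^{-N\varphi}\to0$ uniformly on $S\cup\{p\}$. Define $u_N'$ from $G_N'$ in the same way.

The functions $F=G_N-u_N$ and $F'=G'_N-u'_N$ are holomorphic on $B$. For large $N$, the function $F-\frac{F(p)}{F'(p)}F'$ vanishes at $p$ and has no zero on $S$. The same is true of its Taylor polynomials at $p$ of high degree. ∎

## 4. Proof of Theorem A

The first assertion is Lemma 1.

**(iii) ⇒ (i).** Let $dd^c\varphi=d\mu$ near $S$, with $\mu$ vanishing on $S$. The closed form $d^c\varphi-\mu$ equals $\alpha+dg$ for some smooth closed $\alpha$. The form $\mu$ is $C^1$ and vanishes at $a,z\in S$, so it is $o(|z-a|)$ on $[a,z]$, uniformly. Hence (2) holds.

**(ii) ⇒ (i).** Replace the members of the cover by finitely many small open pieces of them. The cover stays regular, and we may assume that each $M_j$ is a coordinate ball. Then $d^c\varphi$ has a $C^1$ primitive $g_j$ on $M_j$. Since $M_j\cap M_l$ is a submanifold, $g_j-g_l$ is locally constant on it.

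Join nearby points $a,z\in M_j$ by a segment in the coordinates of $M_j$. The linear homotopy between this arc and $[a,z]$ has area $o(|z-a|^2)$. By Stokes' theorem, locally uniformly on $M_j$,
$$\int_{[a,z]}d^c\varphi=g_j(z)-g_j(a)+o(|z-a|^2).\tag{5}$$

Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j=1$ near $S$. Put $g=\sum\chi_jg_j$ on $S$. For $p\in S$, put
$$\alpha_p=-\sum_{j:\,p\in U_j}g_j(p)\,d\chi_j .$$
For $z\in S$ near $p$, the difference $g_j(z)-g_j(p)$ is the same for all $j$ with $p\in U_j$. The other $\chi_j$ vanish near $p$. So $\alpha_z=\alpha_p$ on a fixed neighbourhood of $p$, and the $\alpha_p$ glue to a closed form $\alpha$ near $S$.

For the same reason, if $p\in U_l$ and $z\in S$ is near $p$, then
$$g(z)=g_l(z)-g_l(p)+\sum_{j:\,p\in U_j}g_j(p)\chi_j(z).$$
So $g(z)-g(a)=g_l(z)-g_l(a)-\int_{[a,z]}\alpha$ for $a,z\in S$ near $p$. With (5) and compactness, this gives (2).

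**(i) ⇒ (ii) and (iii).** Take the cover of Lemma 1, and choose open sets $U'_m\Subset U_m$ covering $S$. Let $Y=\bigcup(\Sigma_m\cap U'_m)$. By (1), near $p\in S$ the set $Y$ lies in $\Sigma_l$, where $l$ is the largest index with $p\in\overline{U'_l}$.

So near each $p\in S$ there is a nonnegative strictly psh $C^{k+1}$ function vanishing on $Y$. Patch these functions with a partition of unity. They vanish on $S$ together with their differentials, so the result $\tilde\rho\ge0$ is strictly psh near $S$. It vanishes on $Y$, and hence so does $d^c\tilde\rho$. Both (ii) and (iii) follow once we find a Kähler form equal to $dd^c\tilde\rho$ near $S$.

This last step is standard [DS, Ne]. Given $p\notin S$, take a polynomial $F_0$ vanishing at $p$ and nowhere on $S$. For small $\varepsilon>0$, the polynomials $F_j=F_0+\varepsilon(z_j-p_j)$ have the same properties. Let $\tau$ be smooth and subharmonic on $\mathbb C$, strictly so at $0$, and harmonic outside a small enough disc. Then $\sum_{j=0}^n\tau(F_j)$ is psh, strictly psh at $p$, and pluriharmonic near $S$.

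Let $\chi$ be a cutoff supported where $\tilde\rho$ is strictly psh and equal to $1$ on an open set $V\supset S$. Add finitely many of the functions just constructed to a smooth convex function of $|z|^2$ that vanishes on a large ball and is strictly increasing outside it. This gives a smooth psh function $\psi$, pluriharmonic near $S$ and strictly psh off $V$. For large $C$, the form $dd^c(\chi\tilde\rho+C\psi)$ is as required. ∎

## 5. The criterion of Theorem B

In §§5–6, the set $S$ and all forms are smooth. We use two spaces of closed real $2$-forms on $\mathbb C^n$:

- $\mathcal Z$ consists of those that vanish near $S$;
- $\mathcal I$ consists of those that have, near $S$, a primitive vanishing on $S$.

Every element of $\mathcal I$ is an element of $\mathcal Z$ plus a form $d\mu$, where $\mu$ has compact support and vanishes on $S$. By Theorem A, $S$ is rationally convex if and only if $\mathcal I$ contains a Kähler form. The next lemma lets us replace $\mathcal I$ by its uniform closure. Fix an open ball $B\supset S$.

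**Lemma 3.** *There is a constant $C$ such that, for every closed real $2$-form $\sigma$ on $\mathbb C^n$, some $\psi\in C_c^\infty(B)$ satisfies*
$$\sigma-dd^c\psi\in\mathcal I,\qquad |dd^c\psi|\le C\sup_B|\sigma| .$$

*Proof.* Let $\eta=\sup_B|\sigma|$, which we may assume positive. Write $\sigma=d\gamma$ with $|\gamma|\le C\eta$ on $B$.

Locally $S$ lies in a totally real $n$-manifold, parametrized by some $f(x)$. In the coordinates $(x,y)\mapsto f(x)+J\,df_x(y)$ we have $S\subset\{y=0\}$ and $J=J_0+O(|y|)$, where $J_0$ is the standard structure. After rescaling, take finitely many such charts $\{|x|,|y|<3\}\Subset B$. Take cutoffs supported in their subsets $\{|x|,|y|<1\}$, with sum $1$ near $S$. It suffices to treat $d(\chi\gamma)$ for one such cutoff $\chi$.

Let $\beta$ be the pullback of $\chi\gamma$ to $\{y=0\}$, and let $s=d\beta$. Then $|\beta|+|s|\le C\eta$.

**A dyadic primitive of $s$.** Let $\phi_m=2^{mn}\phi(2^m\cdot)$ be a mollifier, with $\phi$ supported in the open unit ball of $\mathbb R^n$. Write $\phi_1-\phi_0=\operatorname{div}X$, with $X$ smooth and compactly supported in that ball. Put $X_m=2^{m(n-1)}X(2^m\cdot)$, and define
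$$\beta_0=\phi_0*\beta,\qquad \beta_{m+1}=\sum_jX_m^j*\iota_{\partial_j}s .$$
Since $ds=0$, Cartan's formula gives $d\beta_{m+1}=(\phi_{m+1}-\phi_m)*s$. Hence, for all $m$ and $m'$,
$$|\nabla^l\beta_m|\le C\eta\,2^{(l-1)m}\quad(l=0,1,2),\qquad \Big|\sum_{m\le m'}d\beta_m\Big|\le C\eta .\tag{6}$$

We also have $|\nabla^l\beta_m|\le C2^{-m}\sup|\nabla^ls|$ for all $l$ and all $m\ge1$. So $\sum\beta_m$ converges in $C^\infty$. For a large $m_1$, replace $\beta_{m_1}$ by $\sum_{m\ge m_1}\beta_m$ and discard the later terms. We obtain finitely many forms, supported in $\{|x|<2\}$, which satisfy $\sum d\beta_m=s$ and satisfy (6) with a constant independent of $\sigma$.

**The function $\psi$.** Take $\theta\in C_c^\infty(\{|y|<1\})$ equal to $1$ for $|y|\le1/2$. Write $\beta_m=\sum_j\beta_{m,j}\,dx_j$, and put
$$\psi=\sum_m\psi_m,\qquad\psi_m=-\theta(2^my)\sum_jy_j\beta_{m,j}(x).$$
On the support of $\psi_m$ we have $|y|\le2^{-m}$, $|\nabla\psi_m|\le C\eta2^{-m}$ and $|\nabla^2\psi_m|\le C\eta$. Replacing $J$ by $J_0$ therefore changes $dd^c\psi_m$ by $O(\eta2^{-m})$, which is summable. So it suffices to bound $\psi_{x_jx_l}+\psi_{y_jy_l}$ and $\psi_{x_jy_l}-\psi_{x_ly_j}$.

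Fix a point $(x,y)$. Indices with $2^m|y|\ge1$ contribute nothing. At most one index has $1/2\le2^m|y|<1$, and it contributes $O(\eta)$. The other indices form an initial segment $m\le m'$, and for them the cutoff is locally $1$. For these indices:

- the $yy$-derivatives vanish;
- the $xx$-derivatives total at most $C\eta\sum_{m\le m'}2^m|y|\le C\eta$;
- the antisymmetrized mixed derivatives sum, up to sign, to coefficients of $\sum_{m\le m'}d\beta_m$.

By (6), $|dd^c\psi|\le C\eta$.

Finally, $d^c\psi$ pulls back to $\sum\beta_m$ on $\{y=0\}$. So $\nu=\chi\gamma-d^c\psi$ pulls back to a closed, compactly supported form. As $n\ge2$, this form is $du$ with $u$ compactly supported in $\{|x|<3\}$. Put
$$\tilde u=\theta(y)\Big(u(x)+\sum_j y_j\,\nu_{(x,0)}(\partial_{y_j})\Big).$$
Then $\nu-d\tilde u$ has compact support in the chart and vanishes on $S$. Thus $d(\chi\gamma)-dd^c\psi=d\nu\in\mathcal I$. ∎

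A current of finite mass is a vector-valued measure. We write $T^\circ$ for the restriction of such a current $T$ to $\Omega=\mathbb C^n\setminus S$.

**Lemma 4.** *Let $T$ be a compactly supported $2$-current of finite mass.*

1. *If $T$ annihilates $\mathcal Z$, then $T^\circ$ annihilates $\mathcal I$.*
2. *If $T$ annihilates $\mathcal I$ and $\omega$ satisfies (a), then $T(\omega)=T^\circ(\omega)$.*

*Proof.* (1) Clearly $T^\circ$ annihilates $\mathcal Z$. Let $\mu$ be compactly supported and vanish on $S$. Take cutoffs $\chi_\varepsilon$ equal to $1$ near $S$, supported within distance $\varepsilon$ of $S$, with $|d\chi_\varepsilon|\le C/\varepsilon$. The forms $d((1-\chi_\varepsilon)\mu)\in\mathcal Z$ are uniformly bounded and tend to $d\mu$ pointwise on $\Omega$. So $T^\circ(d\mu)=0$.

(2) By (a), at each $p\in S$ we can write $\omega_p=\sum df_l(p)\wedge\xi_l$, where $f_l|_S=0$ and the $\xi_l$ are constant $1$-forms. Then $\mu_p=\sum f_l\xi_l$ vanishes on $S$, and $d\mu_p=\omega$ at $p$.

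Let $\mu=\sum\chi_p\mu_p$ for a finite partition of unity near $S$. On $S$ we have $d\mu=\sum\chi_p\,d\mu_p$, which is uniformly close to $\omega$ if the partition is fine. By (1), the measure $T-T^\circ$ annihilates $d\mu$. It is carried by $S$, so it annihilates $\omega$. ∎

**Proof of the first assertion of Theorem B.** If $S$ is rationally convex, take a Kähler form $\omega\in\mathcal I$. Near $S$ it equals $\sum df_j\wedge dx_j$ in real coordinates, with $f_j|_S=0$. This gives (a), and Lemma 4(1) gives (b).

Conversely, assume (a) and (b). By Lemma 4(2) and (b), every current of finite mass on $\overline B$ that annihilates $\mathcal I$ also annihilates $\omega$. By the Hahn–Banach theorem, there are $\tau\in\mathcal I$ with $\sup_B|\omega-\tau|$ arbitrarily small. Lemma 3, applied to $\sigma=\omega-\tau$, gives a Kähler form $\omega-dd^c\psi\in\mathcal I$. Theorem A now applies. ∎

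## 6. Tangent spaces of dimension at most three

Assume (a), and assume $\dim T_pS\le3$ for all $p$. Let $T$ be as in (b). We show that $T(\omega)=0$, which completes the proof of Theorem B.

**Step 1: a substitute for a retraction.** Take the cover $\Sigma_0,\dots,\Sigma_3$ of Lemma 1, and compact sets $S_m\subset S\cap U_m$ covering $S$. Let $r_m$ be the nearest-point projection onto $\Sigma_m$, defined on a tubular neighbourhood inside $U_m$. Let $\chi_m$ be a cutoff with compact support in that neighbourhood, equal to $1$ near $S_m$. Put
$$\pi_m=\mathrm{id}+\chi_m(r_m-\mathrm{id}),\qquad\pi=\pi_3\circ\pi_2\circ\pi_1\circ\pi_0 .$$
Each $\pi_m$ fixes $S$ pointwise. Near $S_0\cup S_1\cup S_2$, the map $\pi$ has rank at most $2$. Near $S_3$, it takes values in a compact subset $K$ of $M:=\Sigma_3$. Let $U$ be the union of these two neighbourhoods.

Because $\pi$ fixes $S$, we have $\pi^*\mathcal I\subset\mathcal I$. The linear homotopy from $\mathrm{id}$ to $\pi$ is stationary on $S$, so the homotopy formula gives $\pi^*\omega-\omega\in\mathcal I$.

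**Step 2: reduction to $M$.** The current $T$ annihilates all closed forms with compact support in $\Omega$. By de Rham's theorem, $T=\partial R$ in $\Omega$. We may take $R$ of locally finite mass, because locally normal currents, like all currents, form a fine resolution of the constant sheaf.

Take $\chi\in C_c^\infty(U)$ equal to $1$ near $S$. The current $T_1=\partial(\chi R)$ on $\Omega$ has finite mass; extend it by zero to $S$. Then $T-T_1$ is a cycle with compact support in $\Omega$. So $T$ and $T_1$ agree on all closed $2$-forms on $\mathbb C^n$, since these are exact.

By Lemma 4(1) and Step 1, the current $T_2=\pi_*T_1$ annihilates $\mathcal I$, and $T_2(\omega)=T(\omega)$. By Lemma 4(2),
$$T(\omega)=T_2^\circ(\omega).$$

For a $3$-form $\zeta$ with compact support in $\Omega$, put $Q(\zeta)=R(\chi\,\pi^*\zeta)$. This is well defined because $\pi^*\zeta$ vanishes near $S$. We have $\partial Q=T_2^\circ$ in $\Omega$. By Step 1, $Q(\zeta)$ depends only on the pullback of $\zeta$ to $M$ at points of $K$. So $Q$ is a top-dimensional current on $M\setminus S$, supported in $K$, whose boundary has finite mass. If $M$ is empty, then $Q=0$ and we are done.

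Passing to the orientation double cover if necessary, we may assume that $M$ is oriented. Then $Q$ is given by a function $f\in BV_{\rm loc}(M\setminus S)$ that vanishes outside $K$ and whose derivative $Df$ has finite mass. It remains to prove that
$$\int_{M\setminus S}Df\wedge\omega=0.\tag{7}$$

**Step 3: reduction to smooth bounded $f$.** We use the Meyers–Serrin smoothing. Let $(\theta_j)$ be a locally finite partition of unity on $M\setminus S$, with compact supports in $2$-bi-Lipschitz charts. Let $f_j$ be a mollification of $\theta_jf$. Since $D(\theta_jf)=\theta_jDf+f\,d\theta_j$, a fine enough mollification gives
$$\operatorname{mass}D(f_j-\theta_jf)\le C\int\theta_j\,|Df|+2^{-j}.$$
We may also arrange that the supports of the $f_j$ are locally finite in $M\setminus S$ and lie in a compact set $K'\subset M$.

Each $D(f_j-\theta_jf)$ pairs to zero with the closed form $\omega$, because $f_j-\theta_jf$ has compact support in $M\setminus S$. So replacing $f$ by $\sum f_j$ does not change the integral in (7), and we may assume that $f$ is smooth with $df\in L^1$. By dominated convergence applied to $N\arctan(f/N)$, we may also assume that $f$ is bounded.

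**Step 4: the characteristic flow.** On $M$, write $\omega=\iota_X\mathrm{vol}$. The local flow $\Phi_t$ of $X$ preserves volume, and $df\wedge\omega=(Xf)\,\mathrm{vol}$. Let $E$ be the union of the orbits that meet both $S$ and $M\setminus S$. We claim that $E$ has measure zero.

Let $p\in S\cap M$ and $m=\dim T_pS$. By the implicit function theorem, $S$ lies near $p$ in an $m$-dimensional submanifold $Y\subset M$. At nearby points $q\in S$ with $\dim T_qS=m$, we have $T_qS=T_qY$. There are three cases.

- If $m=3$, then (a) gives $X(q)=0$. These points do not lie in $E$.
- If $m=2$, then (a) gives $X(q)\in T_qY$. So the map $(q,t)\mapsto\Phi_t(q)$, defined on an open subset of $Y\times\mathbb R$, is critical at all such $(q,t)$.
- If $m\le1$, the same map is critical everywhere.

For each $m$, countably many such $Y$ suffice. The claim follows from Sard's theorem.

Extend $f$ and $Xf$ by zero to $S\cap M$. Choose an open set $W$ with $K'\subset W\Subset M$. Choose $t>0$ so small that $\Phi_s$ is defined on $W$ and $\Phi_s(W)\supset K'$ for $0\le s\le t$. For $x\in W\setminus E$,
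$$f(\Phi_t(x))-f(x)=\int_0^t(Xf)(\Phi_s(x))\,ds .$$
Integrating over $W$ gives $0=t\int(Xf)\,\mathrm{vol}$, which is (7). ∎

## 7. Proof of Theorem C

In (1) and (2), the obstruction is a winding number that is forced to be divisible by every power of $2$. Infinite divisibility, in the homology of an ambient Stein manifold, also underlies the example of [Sh].

### Three Lagrangian graphs

In the $(s,t)$-plane, take the vertices $a_m=(m,0)$, $b_m=(m,1)$, $c_m=(m,2)$ for $m\in\mathbb Z$. Assign to $v=(v_1,v_2,v_3)$ the values
$$v(a_m)=2^{-m}(2,0,0),\qquad v(b_m)=2^{-m}(1,-1,0),\qquad v(c_m)=2^{-m}(0,-2,0).$$
Join the vertices by the following straight edges, which do not cross.

| Edges | Difference that is equal at both ends |
|---|---|
| $a_ma_{m+1}$, $b_mc_{m+1}$ | $v_2-v_3$ |
| $c_mc_{m+1}$, $b_ma_{m+1}$ | $v_1-v_3$ |
| $a_mb_m$, $b_mc_m$ | $v_1-v_2$ |

Extend $v$ as a constant near each vertex. On a thin strip along each edge, interpolate linearly between the two end values, using a smooth monotone step function of the coordinate along the edge. Then multiply by a cutoff equal to $1$ near the graph. Make all choices $1$-periodic in $s$.

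We obtain a smooth map $v$ on $\mathbb R^2$, supported in $\{-1<t<3\}$, with $v_3=0$ and $v(s+1,t)=v(s,t)/2$. The difference listed for each edge is constant near that edge.

Let $\kappa(x_1)$ be a cutoff equal to $1$ for $x_1\le2$ and to $0$ for $x_1\ge3$. Define
$$u_j(x)=\kappa(x_1)\,v_j(1/x_1,x_2)\quad(x_1>0),\qquad u_j(x)=0\quad(x_1\le0).$$
All derivatives of $v$ are $O(2^{-s})$, so $u_j$ is smooth. It is supported inside $D=[-4,4]^2$. Each map $f_j(x)=x+i\nabla u_j(x)$ is a Lagrangian embedding of $\mathbb R^2$ in $\mathbb C^2$.

Transfer the part $s\ge1$ of the graph to the $x$-plane, keeping the names of the vertices. Let $Z_{jl}=\{x\in D:f_j(x)=f_l(x)\}$. This set contains every vertex, and every edge listed with $v_j-v_l$.

**Lemma 5.** *Let $n_{jl}:Z_{jl}\to\mathbb Z$, $j<l$, be locally constant, with $n_{12}=n_{13}-n_{23}$ at every vertex. Then $n_{13}(a_1)=n_{13}(a_2)$.*

*Proof.* The numbers $n_{23}(a_m)$ and $n_{13}(c_m)$ do not depend on $m$. Subtracting compatible constants from the $n_{jl}$, we may assume that both are zero. Put $\nu_m=n_{13}(a_m)$. Since $n_{12}$ is constant along $a_mb_mc_m$, we get $\nu_m=n_{12}(b_m)=-n_{23}(c_m)$. Therefore
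$$\nu_m=n_{13}(b_m)-n_{23}(b_m)=n_{13}(a_{m+1})-n_{23}(c_{m+1})=2\nu_{m+1}.$$
The $\nu_m$ are integers, so they all vanish. ∎

The edge $a_1a_2$ is $[\frac12,1]\times\{0\}$. On it, $f_3=(x_1,0)$ and $f_1=(x_1+iq(x_1),0)$. Here $q\ge0$, $q$ vanishes near both ends, and $\int_{1/2}^1q=\frac12$.

### Proof of (2)

Let $\Lambda\subset\mathbb C$ be a smooth Jordan curve containing $[-5,5]$. A connected threefold cover of $\Lambda\times\Lambda$ has three sheets over $D$. Map the $j$-th sheet by $f_j$, and use the covering map elsewhere. This is a Lagrangian immersion of a torus.

Let $P$ be a polynomial with no zeros on the image, and let $\ell_j$ be a continuous logarithm of $P\circ f_j$ on $D$. Apply Lemma 5 to $n_{jl}=(\ell_j-\ell_l)/2\pi i$. It shows that $P$ has winding number zero on the loop that follows $f_1$ from $a_1$ to $a_2$ and returns along $f_3$. By the argument principle, $P$ has no zeros on
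$$\{(x_1+iy_1,0):\ \tfrac12<x_1<1,\ 0<y_1<q(x_1)\}.$$
This nonempty open subset of a complex line is not contained in the image, because a totally real surface meets a complex line in a set of area zero. So the image is not rationally convex. For $n>2$, take its product with circles. ∎

### Proof of (1)

Let $\Delta\subset\mathbb R^2\subset\mathbb C^2$ be the triangle with vertices $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(0,0)$ and barycentric coordinates $t_1,t_2,t_3$. Put
$$S_0=\{(z,t)\in\mathbb C^2\times\Delta:\ z\in f_j(D)\text{ whenever }t_j>0\}\subset\mathbb C^4 .$$
This set is compact. In the open set $\{(z,w):t_j(\operatorname{Re}w)>0\}$, it lies in the Lagrangian $f_j(\mathbb R^2)\times\mathbb R^2$. These three open sets cover $S_0$.

Let $P:S_0\to\mathbb C\setminus\{0\}$ be continuous, and let $\ell_j$ be a continuous logarithm of $P(f_j(x),e_j)$ on $D$. For $x\in Z_{jl}$, continue $\ell_j(x)$ along the segment $\{f_j(x)\}\times[e_j,e_l]\subset S_0$. The result is $\ell_l(x)+2\pi i\,n_{jl}(x)$, with $n_{jl}$ integer-valued and locally constant. Over a vertex, $S_0$ contains the whole triangle, so $n_{12}+n_{23}=n_{13}$ there. Thus Lemma 5 applies.

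Let $\gamma\subset S_0$ be the image of the boundary of $[\frac12,1]\times[0,1]$ under the embedding
$$(x_1,\tau)\mapsto(x_1+i\tau q(x_1),\,0,\,\tau,\,0).$$
The winding number of $P$ on $\gamma$ is $\pm(n_{13}(a_2)-n_{13}(a_1))=0$.

Near the sides $x_1=\frac12$ and $x_1=1$, the rectangle itself is mapped into $S_0$. So we may round the corners of $\gamma$ within $S_0$. Now $\gamma$ is a smooth embedded loop in $\{z_2=0\}$. Orient it so that its action $\oint_\gamma\sum x_j\,dy_j$ is $\frac12$, and define $r>0$ by $\pi r^2=\frac12$. The loops
$$\gamma_s(\vartheta)=\cos s\cdot\gamma(\vartheta)+\sin s\cdot(0,re^{i\vartheta},0,0),\qquad0\le s\le\pi/2,$$
are embedded, and all have action $\frac12$.

Let $\omega_0=\sum dx_j\wedge dy_j$. Since the action is constant, the covector field $\omega_0(\partial_s\gamma_s,\cdot)$ has integral zero along $\gamma_s$. It therefore equals $dH_s$ along $\gamma_s$, for a smooth family of compactly supported functions $H_s$. Their Hamiltonian flow gives a symplectomorphism $\Psi$ of $\mathbb C^4$ taking $\gamma$ to the round circle $\gamma_{\pi/2}$.

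The set $S=\Psi(S_0)$ has a cover by three Lagrangians, so it is a smooth totally real set. A polynomial with no zeros on $S$ has winding number zero on $\gamma_{\pi/2}$. It therefore has no zeros on the complex disc bounded by that circle. This disc is not contained in $S$, so $S$ is not rationally convex. For $n>4$, use $S\times\{0\}$. ∎

### Proof of (3)

We combine a snowflake embedding of Assouad type with a lift of the kind introduced by Lyons and Victoir [LV].

Let $\mathbf e_0,\dots,\mathbf e_5$ be the standard basis of $\mathbb C^6$. For $|\zeta|\le1$, put
$$F(\zeta)=\sum_{m\ge0}2^{-m/3}\zeta^{2^m}\mathbf e_{m\bmod6},\qquad f=(F,-iF)=x+iy\in\mathbb C^{12}.$$
Let $\zeta,\zeta'$ lie on the unit circle at angular distance $\delta\in(\pi2^{-m-1},\pi2^{-m}]$. The $m$-th term of $F$ changes by at least $\sqrt2\cdot2^{-m/3}$ between them. The other terms in the same coordinate change by at most $(\frac23+\frac\pi{15})2^{-m/3}$ in total. Hence
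$$|y(\zeta')-y(\zeta)|=|x(\zeta')-x(\zeta)|=|F(\zeta')-F(\zeta)|\ge c\,\delta^{1/3}.\tag{8}$$

Let $x_m+iy_m$ be the $m$-th term of $f$. Put $Y_m=\sum_{l<m}y_l$ and $G=\sum_mY_m\cdot x_m$. Then
$$\begin{aligned}G(\zeta')-G(\zeta)-y(\zeta)\cdot\big(x(\zeta')-x(\zeta)\big)={}&\sum_m\big(Y_m(\zeta')-Y_m(\zeta)\big)\cdot x_m(\zeta')\\&+\sum_m\big(Y_m(\zeta)-y(\zeta)\big)\cdot\big(x_m(\zeta')-x_m(\zeta)\big).\end{aligned}$$
In each sum, the $m$-th term has modulus at most $C\min(2^{m/3}\delta,\,2^{-m/3}\delta^{1/3})$. So the total is $O(\delta^{2/3})$, which by (8) is $O(|x(\zeta')-x(\zeta)|^2)$.

Whitney's extension theorem for $C^{1,1}$ functions [St, Ch. VI] now gives $u\in C^{1,1}(\mathbb R^{12})$ with $\nabla u(x(\zeta))=y(\zeta)$ for $|\zeta|=1$. The graph $L$ of $\nabla u$ over a large closed ball is contractible and contains the boundary of the disc $f$. By the argument principle, a polynomial with no zeros on $L$ has no zeros on that disc.

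The disc is not contained in $L$. If it were, the smooth loop $f(\{|\zeta|=\frac12\})$ would satisfy $\oint y\cdot dx=\oint du=0$, although it bounds a holomorphic disc of positive area. So $L$ is not rationally convex. ∎
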